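\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Tm{\mathscr{T}}
\newcommand\HFKm{\mathrm{HFK}^-}
\newcommand\CFKm{\mathrm{CFK}^-}
\newcommand\alphas{\boldsymbol{\alpha}}
\newcommand\betas{\boldsymbol{\beta}}
\newcommand\ws{\mathbf w}
\newcommand\zs{\mathbf z}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\F{\mathbb F}
\newcommand\R{\mathbb R}
\newcommand\HD{\mathcal H}

\begin{document}

\title[Transverse invariants in arbitrary genus]{On the equivalence of transverse invariants on Heegaard surfaces of arbitrary genus}
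\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldwin, Vela-Vick and V\'ertesi showed that the invariants of transverse knots in the tight 3-sphere coming from grids and from open books correspond under some automorphism of knot Floer homology. Tovstopyat-Nelip did the same in universally tight lens spaces. We extend this equivalence to Heegaard diagrams of every genus, and we remove the automorphism. We isolate a combinatorial property of the grid generator, and prove that any generator with this property, in any 3-manifold, determines a contact structure and represents the transverse invariant of the link. It follows that the GRID, LOSS and BRAID invariants are equal in natural knot Floer homology, and that lifted grid diagrams compute the transverse invariant in all branched covers.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology is home to three invariants of transverse knots, each defined as the class of one generator in a special Heegaard diagram. The GRID invariant $\theta$ of Ozsv\'ath, Szab\'o and Thurston \cite{OST} comes from a toroidal grid diagram of a link in $(S^3,\xi_{std})$. The LOSS invariant $\Tm$ of Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} comes from an open book with a Legendrian approximation of the knot on a page. The BRAID invariant $t$ of Baldwin, Vela-Vick and V\'ertesi \cite{BVV} comes from an open book about which the link is braided. The last two make sense in any contact 3-manifold.

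The main theorem of \cite{BVV} says that, for a transverse knot $K\subset(S^3,\xi_{std})$, some bigraded automorphism of $\HFKm(-S^3,K)$ takes $\Tm(K)$ to $\theta(K)$. Tovstopyat-Nelip \cite{TN} defined $\theta$ for links in universally tight lens spaces and proved the corresponding theorem there. Both proofs characterize the invariants by a filtration coming from a braid axis. Both concern grids of genus one, and both assert only that an isomorphism exists. Juh\'asz, Miller and Zemke \cite{JMZ} later showed that $t$ is an actual element of natural link Floer homology, and not just an element up to automorphism. This leaves two questions. Is $\theta$ the same element? And which generators play the role of the grid generator in other 3-manifolds?

We answer both with one theorem. Let $\HD=(\Sigma,\alphas,\betas,\ws,\zs)$ be a multi-pointed Heegaard diagram for a link $K\subset Y$, whose differential avoids $\ws$. Let $\x=\{x_1,\dots,x_d\}$ be a generator, with $x_i\in\alpha_i\cap\beta_i$. Two opposite quadrants at $x_i$ are \emph{outgoing}: they are the possible corners of a bigon or rectangle leaving $\x$.

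\begin{definition}\label{def:anchored}
The generator $\x$ is \emph{anchored} if the following hold.
\begin{itemize}
\item[(A1)] Each $x_i$ is joined to a point of $\ws$ by an arc, its \emph{leg}, which arrives through an outgoing quadrant and otherwise misses $\alphas\cup\betas\cup\zs$. The legs are embedded and are disjoint away from $\ws$.
\item[(A2)] Coorient $\alpha_i$ and $\beta_i$ away from the leg at $x_i$. Then the quadrant opposite each leg can be joined to $\ws$ by a path, an \emph{escape path}, which crosses $\alphas\cup\betas$ only in the positive direction.
\end{itemize}
\end{definition}

The grid generator is anchored. Its legs run from the blocked markings to the upper right corners of their squares, and its escape paths run up the columns. The LOSS and BRAID generators are anchored by escape paths which cross nothing at all.

\begin{theorem}\label{thm:main}
Let $\x$ be an anchored generator of a Heegaard diagram $\HD$, of any genus, for a link $K$ in a closed oriented 3-manifold $Y$. Then $\x$ and its legs determine a contact structure $\xi$ on $Y$, positively transverse to $K$, up to isotopy fixing $K$. There is a sequence of ambient isotopies, index 1/2 stabilizations and handleslides from $\HD$ to a BRAID diagram of $K\subset(Y,\xi)$ whose chain maps send $\x$ to the BRAID generator. In particular,
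\[
[\x]=t(K)\in\HFKm(-Y,K).
\]
\end{theorem}

We describe $\xi$ by a convex decomposition in Definition \ref{def:carried}, and give a test for recognizing it in Proposition \ref{prop:test}. Applying the test to grid diagrams and LOSS diagrams, we obtain the following strengthening of the equivalence theorems of \cite{BVV,TN}.

\begin{theorem}\label{thm:equal}
Let $K$ be a transverse knot in $(Y,\xi)$, where $(Y,\xi)$ is the standard contact 3-sphere or a universally tight lens space. For every LOSS diagram and every grid diagram of $K$, the canonical isomorphism between their knot Floer homologies sends $\Tm(K)$ to $\theta(K)$. Indeed,
\[
\Tm(K)=t(K)=\theta(K)\quad\text{in }\HFKm(-Y,K).
\]
For links, $t(K)=\theta(K)$ in the natural group in which all the variables $U$ are identified.
\end{theorem}

The word ``canonical'' is explained in Subsection \ref{sub:invariants}. The same equalities follow for the hat invariants and, by taking pushoffs, for the Legendrian invariants.

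Anchored generators lift to branched covers. This gives grid diagrams of higher genus, of the kind that Levine \cite{Le} used for cyclic covers.

\begin{corollary}\label{cor:covers}
Let $K\subset(S^3,\xi_{std})$ be the transverse link of a grid diagram. Let $(Y,\xi)$ be a finite connected contact cover of $(S^3,\xi_{std})$ branched along a sublink of $K$, and let $\widetilde K$ be the preimage of $K$. Then the preimage of the grid generator in the lifted diagram represents $t(\widetilde K)$.
\end{corollary}

By a theorem of Giroux \cite{Gi2}, every closed contact 3-manifold is such a cover. Finally, forgetting the link gives a way to recognize the contact class in a diagram which does not come from an open book.

\begin{corollary}\label{cor:contact}
An anchored generator of a singly pointed diagram $(\Sigma,\alphas,\betas,w)$ for $Y$ represents the contact class $c(\xi)\in\widehat{\mathrm{HF}}(-Y)$ of a contact structure $\xi$.
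\end{corollary}

\begin{remark}
Theorem \ref{thm:main} is a statement about chain maps, and its moves avoid all basepoints. When $b_1(Y)=0$, these maps are therefore the associated graded maps of homotopy equivalences of the complexes filtered by $\ws$. So the equivalence respects the higher differentials used to refine $\theta$ in \cite{NOT,JPSWW}.
\end{remark}

Our proof uses no braid axis. We assemble the legs and escape paths into a graph, the \emph{track}. A maximum principle along the track shows that certain handleslide maps count exactly one triangle. This extends the small triangle arguments of \cite{HKM2,BVV}, in which both outgoing quadrants contain basepoints; compare also \cite{Ve}, where the grid generator is moved to a spherical diagram. We then remove the crossings of the track one at a time, until the diagram comes from an open book. On the contact side, $\xi$ is built from a convex decomposition in the sense of Honda, Kazez and Mati\'c \cite{HKM1}, and our stabilizations are instances of Licata and V\'ertesi's refinement of a tight Heegaard splitting \cite{LV}.

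\subsection*{Organization}
Section \ref{sec:prelim} fixes conventions and lists the results that we quote. Section \ref{sec:max} contains the maximum principle, and Section \ref{sec:reduce} the Heegaard moves. In Section \ref{sec:contact}, we construct $\xi$ and prove Theorem \ref{thm:main}. We prove Theorem \ref{thm:equal} in Section \ref{sec:equal} and the two corollaries in Section \ref{sec:covers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Knot Floer Homology}
A diagram $\HD=(\Sigma,\alphas,\betas,\ws,\zs)$ for an oriented link $K\subset Y$ is always embedded in $Y$, which is connected. We write $Y=H_\alpha\cup H_\beta$, with $\Sigma=\partial H_\alpha$. The link passes from $H_\alpha$ to $H_\beta$ at the points of $\ws$ and returns at those of $\zs$. Each of $\alphas$ and $\betas$ consists of $d\geq1$ curves. They bound disks disjoint from $K$ which cut the handlebodies into balls, each containing one unknotted arc of $K$.

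Let $\F=\mathbb Z/2\mathbb Z$. We write $\CFKm(\HD)$ for the Floer complex of $(\Sigma,\betas,\alphas)$ over $\F[U_z: z\in\zs]$ which counts disks missing $\ws$ and records their multiplicities at $\zs$. As in \cite{BVV}, its homology is denoted $\HFKm(-Y,K)$. It is defined when $\HD$ is \emph{admissible}, meaning that no nonzero periodic domain missing $\ws$ is nonnegative. A domain $D$ from $\x$ to $\y$ satisfies $\partial(\partial D\cap\betas)=\y-\x$. Thus, if $\Sigma$ has the orientation of the page, with $\betas$ horizontal and $\alphas$ vertical, then the outgoing quadrants are the southwest and northeast ones.

Any sequence of Heegaard moves between two diagrams of the same based link induces the same \emph{transition map} on homology \cite{JTZ,Ze}.

\subsection{The BRAID Invariant and Naturality}\label{sub:invariants}
Suppose $K$ is braided about an open book with pages $S_s$, $s\in\R/\mathbb Z$. Put $\Sigma=S_{1/2}\cup-S_0$, $H_\alpha=S\times[0,1/2]$, $\ws=K\cap S_{1/2}$ and $\zs=K\cap S_0$. Choose arcs $a_i$ cutting $S_{1/2}$ into disks with one point of $\ws$ each. Let $b_i$ be a copy of $a_i$ with its ends moved in the direction of $\partial S$, crossing $a_i$ at one point $x_i$. Let $\alpha_i$ and $\beta_i$ bound the product disks over $a_i$ and $b_i$ in $H_\alpha-K$ and $H_\beta-K$. We call this the diagram of a \emph{pointed open book}. It is a \emph{BRAID diagram} of $K\subset(Y,\xi)$ if the open book supports $\xi$ and $K$ is positively transverse to $\xi$. In that case $t(K)$ is the class of $\{x_1,\dots,x_d\}$.

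\begin{theorem}[Juh\'asz--Miller--Zemke {\cite[Section 7]{JMZ}}]\label{thm:JMZ}
Identify all the variables $U_z$. Then the transition map between any two BRAID diagrams of a based transverse link preserves the class of the BRAID generator.
\end{theorem}

If $K$ is a knot, the variables need not be identified. Indeed, each $U_z-U_{z'}$ is then null-homotopic, so identifying the variables is injective on homology.

The class $t(K)$ does not depend on the basepoints either. Sliding them along $K$ is realized by a contact isotopy, which takes BRAID diagrams to BRAID diagrams. A pair of basepoints can be added by a positive Markov stabilization. This is a transverse isotopy supported in a ball. It changes a BRAID diagram by a linked index 0/3 stabilization, whose map preserves the BRAID generator \cite[proof of Theorem 3.1]{BVV}. By the \emph{canonical isomorphism} between two diagrams of a knot, we mean the transition map, after the basepoints have been matched up by such slides and stabilizations.

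\subsection{Convex Surfaces}\label{sub:convex}
Contact structures are positive, cooriented and positively transverse to $K$. A \emph{homotopy} is a path of such structures. By Gray's theorem and isotopy extension for transverse links, homotopic structures differ by an isotopy fixing $K$ pointwise.

Let $F$ be a closed oriented surface transverse to $K$, and let $R\subset F$ be a subsurface. We say that $\xi$ is \emph{convex along $(F,R)$} if $F$ has a collar in which $K$ is vertical and
\[
\xi=\ker(f\,d\tau+\eta),\qquad R=\{f\geq0\}.
\]
Here $\tau$ is the collar coordinate, and $f$ and $\eta$ are a function and a 1-form on $F$. The contact condition is $f\,d\eta+\eta\wedge df>0$. In particular, $\eta$ is positive on the dividing set $\Gamma=\partial R$.

Once $f$ is normalized, the contact condition is convex in $\eta$. Moreover, $Cf\,d\tau+\eta_\tau$ is a contact form for any path $\eta_\tau$ of solutions, when $C$ is large. So a homotopy can lengthen the collar, and can replace $\eta$ by any other solution, while $K$ stays vertical. This is the version of Giroux flexibility \cite{Gi1} that we need. We use Legendrian realization and edge rounding as in \cite{Ho1}, together with the following facts.

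\begin{itemize}
\item[(F1)] A tight contact structure on a ball is determined, up to isotopy rel boundary, by its germ along the boundary \cite{El}.
\item[(F2)] Let $B$ be a convex disk with Legendrian boundary, whose dividing set consists of $k$ arcs and whose positive and negative regions are $B_\pm$. Then $tb(\partial B)=-k$ and $rot(\partial B)=\chi(B_+)-\chi(B_-)$ \cite{Ho1}. Since $\chi(B_+)+\chi(B_-)=k+1$, the positive pushoff of $\partial B$ has
\[
sl=tb-rot=1-2\chi(B_+).
\]
\item[(F3)] A handlebody is tight if it is cut into tight balls by convex disks whose dividing arcs all cut off disjoint half-disks. This is a case of Colin's gluing theorem; see \cite{HKM1}.
\item[(F4)] The layer obtained by attaching a trivial bypass is isotopic to an invariant collar \cite{Ho2}.
\item[(F5)] If an open book supports $\xi$, then $S_{1/2}\cup-S_0$ is convex with positive region $S_{1/2}$, and both handlebodies are tight \cite{To}.
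\end{itemize}

\section{A Maximum Principle}\label{sec:max}

In this section, we show that anchored generators are cycles and are preserved by suitable handleslides.

Near $x_i$, we always draw $\beta_i$ horizontally and $\alpha_i$ vertically, with the leg arriving from the southwest and $H_\beta$ above the page. Thus $\beta_i$ is cooriented to the north and $\alpha_i$ to the east. We use the same compass directions along the whole of these curves. Everything below is symmetric under $(\Sigma,\alphas,\betas)\mapsto(-\Sigma,\betas,\alphas)$, which reflects this picture in the diagonal.

We will briefly need a weaker condition. Call $\x$ \emph{almost anchored} if it has legs and has escape paths for all but at most one \emph{exceptional} index $i$, for which $\Sigma-(\alpha_i\cup\beta_i)$ is connected. The \emph{jump} of a 2-chain across a cooriented curve is its multiplicity on the positive side minus its multiplicity on the negative side.

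\begin{lemma}\label{lem:bigon}
If $\x$ is almost anchored, then every nonnegative domain $D$ which starts at $\x$ and misses $\ws$ is zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bigon}]
Suppose $D$ ends at $\y$. Let $\epsilon_i=0$ if $x_i\in\y$, and let $\epsilon_i=1$ otherwise. The southwest multiplicity at $x_i$ is zero because of the leg. Let $a_i,b_i\geq0$ be the southeast and northwest multiplicities. The northeast multiplicity is then $a_i+b_i+\epsilon_i$.

The part of $\partial D$ on $\beta_i$ is a path from $x_i$ to $\y$ plus a multiple of $\beta_i$. So the jump across $\beta_i$ is everywhere $b_i$ or $b_i+\epsilon_i$. Likewise, the jump across $\alpha_i$ is everywhere $a_i$ or $a_i+\epsilon_i$. All jumps are thus nonnegative, and the multiplicity of $D$ does not decrease along an escape path. It is zero at the end of the path. Hence $a_i=b_i=\epsilon_i=0$ for every index which is not exceptional.

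Now $D$ jumps only across the exceptional curves. Their complement is connected and contains $\ws$, so $D=0$.
\end{proof}

It follows that $\HD$ is admissible and that $\x$ is a cycle. It also follows that the maps for changing the almost complex structure fix $\x$.

Suppose next that we slide $\beta_k$ over another curve, in the complement of the basepoints, along a band attached away from $x_k$. Let $\betas'$ consist of the new curve $\beta_k'$ and small translates of the other curves. As usual, $\beta'_i$ meets $\beta_i$ twice and misses the rest of $\betas$. We arrange that, in coordinates on a small disk about each $x_i$,
\[
\alpha_i=\{u=0\},\qquad\beta_i=\{v=0\},\qquad\beta_i'=\{u+v=-1\}.
\]
The points $(-1,0)$ form the top generator $\Theta$ of $(\Sigma,\betas',\betas)$. The points $x_i'=(0,-1)$ form a generator $\x'$ of the new diagram. Let $\Delta$ be the sum of the small triangles bounded by these lines.

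\begin{lemma}\label{lem:triangle}
Let $\x$ be almost anchored, with $k$ not exceptional. Suppose the legs and escape paths cross $\beta_k'$ only where it runs alongside $\beta_k$, crossing the two curves together. Then the triple diagram $(\Sigma,\betas',\betas,\alphas)$ is admissible, and the handleslide map sends $\x$ to $\x'$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:triangle}]
Let $T$ be a nonnegative domain in $\pi_2(\Theta,\x,\y)$ missing $\ws$, and put $E=T-\Delta$. The jump of $E$ across $\beta_i$ is a constant $m_i$. Along $\alphas\cup\betas'$, the boundary of $E$ behaves like that of a domain from $\x'$ to $\y$. So the jump across $\alpha_i$ is everywhere $a_i$ or $a_i+\epsilon_i$, and the jump across $\beta_i'$ is everywhere $b_i$ or $b_i+\epsilon_i$. Here $a_i$ is the value just south of $x_i'$, and $b_i$ is the value just west of $x_i'$; as before, $\epsilon_i$ is $0$ if $x_i'\in\y$ and is $1$ otherwise.

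The six sectors around the small triangle have the following multiplicities in $E$.
\[
\begin{array}{l|l}
u<0,\ v<0,\ u+v<-1 & 0\\
v>0,\ u+v<-1 & m_i\\
u<0,\ v>0,\ u+v>-1 & m_i+b_i\\
u>0,\ u+v<-1 & a_i\\
u>0,\ v<0,\ u+v>-1 & a_i+b_i+\epsilon_i\\
u>0,\ v>0 & a_i+(m_i+b_i)+\epsilon_i
\end{array}
\]
All are nonnegative, since $E=T$ outside $\Delta$.

An escape path crosses curves $\alpha_j$, curves $\beta_j$ alone, and pairs $\beta_j,\beta_j'$. The corresponding jumps are at least $a_j$, $m_j$ and $m_j+b_j$, so they are nonnegative. If $i$ is not exceptional, it follows that the last entry of the table vanishes. Hence $a_i=\epsilon_i=m_i+b_i=0$. The fifth entry now gives $b_i\geq0$, and the second gives $m_i\geq0$. So $b_i=m_i=0$.

Thus $E$ jumps only across the three exceptional curves, if there are any. For the exceptional index, the last sector can be joined to $\ws$ in the complement of these curves. So its multiplicity vanishes, and the same argument applies. We conclude that $E=0$.

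The only domain is therefore $\Delta$, which misses $\zs$ and has a unique holomorphic representative. Adding a nonnegative periodic domain to $\Delta$ would give a second domain, so the triple diagram is admissible.
\end{proof}

\section{From Anchored Generators to Open Books}\label{sec:reduce}

In this section, we convert a diagram with an anchored generator $\x$ into the diagram of a pointed open book. No contact geometry is involved yet.

\subsection{Tracks}

\begin{definition}
A \emph{track} for $\x$ is an embedded directed graph $G\subset\Sigma-\zs$ with the following properties.
\begin{enumerate}
\item Its vertices are the points of $\ws$ and some \emph{switches}, each with two incoming edges and one outgoing edge. Every directed cycle meets $\ws$.
\item There are $d$ edges leaving $\ws$. The $i$th begins with the leg of $x_i$ and continues through $x_i$ into the opposite quadrant.
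\item Every other point of $G\cap(\alphas\cup\betas)$ is a positive transverse crossing of an edge with a single curve. We call these points \emph{excess crossings}.
\end{enumerate}
\end{definition}

Tracks exist. Consider the regions of $\Sigma-\alphas-\betas$ which contain no point of $\ws$ but from which $\ws$ can be reached by a positive path. In each, choose an exit through which such a path with the fewest crossings leaves. Starting from the northeast quadrants, follow these exits. In each region visited, join all the entry points used to the exit, or to the point of $\ws$, by an embedded tree missing the legs.

We write $R$ for a regular neighborhood of $G$. We write $e_i$ for the directed path which begins with the $i$th leg and stops when it first returns to $\ws$. Replacing the paths $e_i$ by disjoint parallel copies gives a track without switches. We call this \emph{unzipping}. It changes $R$ only by an isotopy fixing the basepoints.

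\begin{lemma}\label{lem:openbook}
If $G$ has no excess crossings, then $\HD$ is the diagram of a pointed open book with page $S_{1/2}=R$, and $\x$ is its distinguished generator.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:openbook}]
Unzip $G$. The arcs $a_i=\alpha_i\cap R$ and $b_i=\beta_i\cap R$ are cocores of the band around $e_i$. They cross as in Subsection \ref{sub:invariants}, since $e_i$ passes through the outgoing quadrants.

Let $P$ be a component of $\Sigma$ cut along $\alphas$. It is planar, and $G\cap P$ is a star joining the point of $\ws$ once to each boundary circle. So $P\cap R$ and $P-R$ are both disks. They contain one basepoint each and meet $\partial P$ in the same cyclic pattern. The corresponding ball, with its unknotted arc, is therefore a product over $P\cap R$. These products glue together to identify $(H_\alpha,K\cap H_\alpha)$ with $(R,\ws)\times[0,1/2]$, with $\partial R\times[0,1/2]$ collapsed to the binding, so that $\alpha_i$ bounds the product disk over $a_i$. The same argument applies to $H_\beta$.
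\end{proof}

\subsection{Tunnels}\label{sub:tunnels}
Suppose $\beta_j$ has an excess crossing, and let $p$ be the first one met on traveling west along $\beta_j$ from $x_j$. The \emph{tunnel move} at $p$ has three steps.

\begin{enumerate}
\item Let $c$ be an arc running just south of $\beta_j$, from a point $f_1$ just west of $x_j$ to a point $f_2$ just west of $p$. Push the interior of $c$ into $H_\beta$ and add a neighborhood of it to $H_\alpha$. This attaches a tube to $\Sigma$, with feet $f_1$ and $f_2$. Let $\alpha_0$ be its meridian, and let $\beta_0$ be $c$ closed up through the tube. These curves meet in one point $x_0$. Coorient $\beta_0$ to the north along $c$, and coorient $\alpha_0$ from $f_1$ towards $f_2$.

\item Add an edge to $G$. It leaves $\ws$ beside the leg of $x_j$, enters the tube at $f_1$ on the negative side of $\beta_0$, and passes through $x_0$. It then follows the positive side of $\beta_0$ out of $f_2$, and joins $G$ at a switch between $\beta_0$ and $p$.

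\item Slide $\beta_j$ over $\beta_0$ along the short arc of $G$ from $\beta_0$ to $p$. Choose the pair of pants of this handleslide to contain the part of the new edge after $x_0$.
\end{enumerate}

If $\beta_0$ is oriented eastward along $c$, then its positive side is on its left, and it runs through the tube from $f_1$ to $f_2$. So the new edge passes through the outgoing quadrants at $x_0$, and step (2) produces a track for $\x\cup\{x_0\}$. The curve produced in step (3) meets the track exactly beside the points of $G\cap\beta_j$ other than $p$. We continue to call it $\beta_j$.

The net effect is that the excess crossing $p$ is transferred from $\beta_j$ to $\beta_0$, and the new edge joins the track just downstream of it. The tunnel move for an $\alphas$ curve is defined symmetrically.

\begin{proposition}\label{prop:tunnel}
The tunnel move is a composition of Heegaard moves whose chain maps send $\x$ to $\x\cup\{x_0\}$.
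\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:tunnel}]
Begin with $f_2$ next to $f_1$. This is an index 1/2 stabilization in a region containing a point of $\ws$, and its map sends $\x$ to $\x\cup\{x_0\}$. Now move $f_2$ along $c$. Each time it passes an $\alphas$ curve, the diagram changes by a slide of that curve over $\alpha_0$.

The foot meets $G$ only at the end of its journey, after all of these slides. Until then, the old legs and the escape paths in $G$ miss $\alpha_0$, $\beta_0$ and the new parts of the slid curves. The point $x_0$ has a leg entering through $f_1$, and the complement of $\alpha_0\cup\beta_0$ is connected. So every intermediate generator is almost anchored, with exceptional index $0$, and Lemma \ref{lem:triangle} applies to each slide. It also applies to the slide in step (3), using the track from step (2).
\end{proof}

\subsection{Handleslides}
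A tunnel move reduces by one the number of excess crossings on the original $2d$ curves. Perform such moves until this number is zero. We call the result the \emph{refinement} of $(\HD,G)$, and denote its surface and track by $\Sigma^*$ and $G^*$. Let $R^*$ be a regular neighborhood of $G^*$.

\begin{proposition}\label{prop:slides}
A sequence of handleslides converts the refinement into the diagram of a pointed open book with page isotopic to $R^*$. Their chain maps send the anchored generator to the distinguished generator.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:slides}]
Each excess crossing $p$ of $G$ has been transferred to a new curve, with index $i(p)$, say. The excess crossings of $e_{i(p)}$ are those strictly downstream of $p$. Since every directed cycle meets $\ws$, being downstream before the next return to $\ws$ is a partial order. Number the old indices first, and number the new ones so that $i(p)<i(q)$ when $q$ is downstream of $p$. Then
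\begin{equation}\label{eq:order}
\text{every excess crossing of $e_i$ lies on a curve of index greater than $i$.}
\end{equation}
Unzip the track, which preserves (\ref{eq:order}).

Let $i$ be the least index for which $e_i$ has an excess crossing. By (\ref{eq:order}), the curves $\alpha_i$ and $\beta_i$ meet the track only at $x_i$. Let $q$ be the first excess crossing on $e_i$. By symmetry, we may suppose that $q\in\beta_k$, where $k>i$. Slide $\beta_k$ over $\beta_i$ along the arc of $e_i$ from $x_i$ to $q$.

The new part of the curve runs along the two sides of this arc and along the positive side of $\beta_i$, so it misses the track. Thus Lemma \ref{lem:triangle} applies. The crossing $q$ has disappeared, no crossing has been created, and (\ref{eq:order}) still holds. Repeat until no excess crossings remain, and apply Lemma \ref{lem:openbook}.
\end{proof}

\section{The Contact Structure of an Anchored Generator}\label{sec:contact}

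In this section, we describe in terms of the original diagram the contact structure supported by the open book of Proposition \ref{prop:slides}.

\subsection{Carried Contact Structures}
Orient the attaching curves so that they cross $G$ from its left to its right. Thus $\beta_i$ points east and $\alpha_i$ points south. Orient their disks accordingly. The positive normal of a $\beta$-disk then points south, and that of an $\alpha$-disk points east. The symmetry exchanging $\alphas$ and $\betas$ respects these conventions, provided that we also reverse $K$ and the coorientation of $\xi$.

The \emph{model ball} is the unit ball in $(\R^3,\ker(dh+r^2d\varphi))$, together with the $h$-axis. Its boundary is convex for the vector field $r\partial_r+2h\partial_h$. Consider a ball which contains one arc of $K$ and has convex boundary with connected dividing set. We call it \emph{standard} if it is homotopic, through such structures, to a copy of the model.

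\begin{definition}\label{def:carried}
A contact structure is \emph{carried} by $(\HD,G)$ if, after a homotopy, it is convex along $(\Sigma,R)$ and each handlebody satisfies the following conditions. A further homotopy preserving convexity is allowed for each handlebody separately.
\begin{itemize}
\item[(C1)] The attaching curves are Legendrian and bound disjoint convex disks missing $K$. If a curve meets $G$ in $k$ points, the negative region of its disk consists of $k$ half-disks, each cut off by one dividing arc. We call the connected positive region the \emph{center} of the disk.
\item[(C2)] Cutting along these disks and rounding edges gives standard balls.
\end{itemize}
\end{definition}

This definition does not refer to the generator. It makes sense for any directed graph in $\Sigma-\zs$ which contains $\ws$ and which every curve crosses, always from left to right. In particular, in this section we allow a track to have \emph{twigs}, meaning edges which start at univalent vertices outside $\ws$.

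\begin{proposition}\label{prop:exist}
Any two contact structures carried by the same diagram and graph are homotopic. Every track, with or without twigs, carries a contact structure.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Two disk systems with the same boundary are isotopic in the complement of $K$. By flexibility, two carried structures can thus be made to agree near $\Sigma$ and near the disks. They are then homotopic on the balls by (C2). The identification with the model does not matter here, since an orientation-preserving diffeomorphism of the model which preserves its oriented axis and equator is isotopic to the identity through such maps.

For existence, take the germs along $\Sigma$ and the disks with the prescribed dividing sets. In the boundary sphere of a complementary ball, let $D$ be the region having the same sign as the pieces of $R$. Along $R$, the coorientation of $\xi$ points out of $H_\alpha$ and into $H_\beta$. Compare this with the positive normals of the disks. We see that $D$ contains the center of each face through which $G$ leaves the ball, and the half-disks of each face through which $G$ enters. After edge rounding, the center of a face of the first kind joins all the ends of $R$ at that face. The half-disks of a face of the second kind cap off the ends of $R$ separately.

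So $D$ is a thickening of the graph obtained by cutting $G$ along the curves of this handlebody and identifying, for each curve, the ends which arrive at it. Exactly one of those ends belongs to a leg. Every other piece of the cut graph is a tree with free initial ends, flowing either to such an identified point or to the point $w\in\ws$ of the sphere. Hence
\begin{equation}\label{eq:tree}
\begin{array}{c}
\text{$D$ is a thickened tree containing $w$, and every edge}\\
\text{of this tree other than a leg is directed towards $w$.}
\end{array}
\end{equation}
The dividing set of the sphere is therefore one circle separating its two basepoints, and we may fill in a model ball.
\end{proof}

\subsection{The Supporting Open Book}
After a tunnel move, $\beta_0$ crosses both incoming edges of the new switch. Let $\bar\beta_0$ be the result of isotoping it across the switch, so that it meets the track once.

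\begin{lemma}\label{lem:contacttunnel}
A contact structure which is carried before a tunnel move is also carried after it, when $\beta_0$ is replaced by $\bar\beta_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:contacttunnel}]
Arrange (C1) and (C2) in $H_\beta$. Let $B$ be the disk bounded by $\beta_j$, with $k\geq2$ dividing arcs. At a point of $\Gamma\cap\beta_j$, the contact plane is tangent to $B$. On the west side of $G$, the positively transverse curve $\Gamma$ heads south, as does the positive normal of $B$. So the points of $\Gamma\cap\beta_j$ on the west side of $G$ lie in the center of $B$, and those on the east side lie in the half-disks.

Let $f_1$ and $f_2$ be the western points next to $x_j$ and $p$. Join them by an arc $\ell$ in the center of $B$. This arc separates one half-disk from the other $k-1$, so it can be Legendrian realized. Move a standard neighborhood of $\ell$ from $H_\beta$ to $H_\alpha$, as in \cite{LV}. Up to an isotopy fixing $K$, this creates the tube of Subsection \ref{sub:tunnels}. The two pieces of $B$ are bounded by $\bar\beta_0$ and the new $\beta_j$.

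The new Heegaard surface is convex. Since $\ell$ lies in the positive region of $B$, the contact planes along $\ell$ do not twist relative to $B$, and they are cooriented to the south. So the positive region of the tube is the strip along its south side. This strip joins the west side of $R$ just before $x_j$ to the west side of $R$ just before $p$. It is therefore a neighborhood of the new edge of the track, in the position which that edge has relative to $\bar\beta_0$.

The pieces of $B$ are convex, with connected positive regions and with $1$ and $k-1$ half-disks. Removing them and the neighborhood of $\ell$ amounts to removing a neighborhood of $B$, so the balls of $H_\beta$ are unchanged. The handlebody $H_\alpha$ has gained a contact 1-handle. Its cocore is bounded by $\alpha_0$ and has one dividing arc, and cutting along it restores $H_\alpha$. So (C1) and (C2) hold on both sides.
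\end{proof}

\begin{proposition}\label{prop:supports}
Let $G$ be a track without twigs, and let $\xi$ be carried by $(\HD,G)$. After an isotopy fixing $K$, the diagram of Proposition \ref{prop:slides} is a BRAID diagram of $K\subset(Y,\xi)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:supports}]
Apply Lemma \ref{lem:contacttunnel} to each tunnel in turn. It shows that $\xi$ is carried by $G^*$ and a diagram $(\Sigma^*,\bar\alphas,\bar\betas)$ in which every curve meets $G^*$ once.

Proposition \ref{prop:slides} identifies each handlebody of $\Sigma^*$ with $R^*\times I$, with $K$ vertical. Each curve of $\bar\alphas$ or $\bar\betas$ meets the binding twice and bounds a disk missing $K$. Its two halves thus project to homotopic, and hence isotopic, arcs in $R^*-\ws$. So we may take all of the disks to be product disks.

Let $\xi_0$ be the Thurston--Winkelnkemper structure of the open book, chosen transverse to $K$. On each handlebody, it is homotopic to the rounded product $(R^*\times I,\ker(ds+\lambda))$, for a Liouville form $\lambda$. The product disks are convex, with one dividing arc each. They cut the handlebody into copies of $D^2\times I$, each with one vertical arc, and these are standard balls. So $\xi_0$ is carried by the same diagram and graph as $\xi$. By Proposition \ref{prop:exist}, the two differ by an isotopy fixing $K$.
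\end{proof}

\subsection{Recognizing the Carried Structure}
Consider a collar of a convex surface $F$, with contact form $f\,d\tau+\eta$. An oriented embedded arc or circle $\gamma\subset F$ is \emph{liftable} if $\eta(\gamma')>0$ wherever $\gamma$ meets $\Gamma$. Any curve transverse to $\Gamma$ can be made liftable by tilting it towards $\Gamma$ at the crossings. A \emph{lift} is a curve $(\gamma,\tau)$ in a sufficiently long collar which is positively transverse to $\xi$, that is,
\begin{equation}\label{eq:lift}
f\tau'+\eta(\gamma')>0.
\end{equation}
For an arc from $\ws$ to $\zs$, we require the lift to have $\tau=0$ at the ends and $\tau>0$ in between. For an arc from $\zs$ to $\ws$, we require $\tau<0$ in between.

Condition (\ref{eq:lift}) bounds $\tau'$ only from below inside $R$, and only from above outside $R$. So lifts of such arcs exist, as do closed lifts of circles meeting $\Gamma$. The condition is also convex in $\tau$. Hence lifts can be chosen continuously under any deformation of $\eta$ and of the liftable curve $\gamma$, and lifts of arcs can be made vertical near their ends.

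\begin{proposition}\label{prop:test}
Let $G$ be a track, possibly with twigs. Suppose that $\xi$ is convex along $(\Sigma,R)$ and tight on both handlebodies, and that the following hold.
\begin{enumerate}
\item Each attaching curve which meets $G$ more than once has a lift with self-linking number $-1$ relative to its disk.
\item Each arc of $K$ in a handlebody is a lift of an arc $\gamma\subset\Sigma$ disjoint from the attaching curves of that handlebody. Apart from the segment at its end in $\ws$, the arc $\gamma$ meets $R$ only in segments which cross $G$ from left to right, away from the legs.
\end{enumerate}
Then $\xi$ is carried by $(\HD,G)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Work in one handlebody. Deform $\eta$ so that the attaching curves become Legendrian, carrying the lifts along. Choose convex disks for these curves, disjoint from the part of the collar over the arcs $\gamma$. By tightness, they have no closed dividing curves. The positive pushoff of a Legendrian attaching curve is a lift of a nearby curve, so its self-linking number is the one in (1). By (F2), each disk has connected positive region; this is automatic for a disk with one dividing arc. This proves (C1).

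Now consider a ball and its arc. Extend the contact vector field of the collar over $\gamma$ to one transverse to the whole boundary sphere. The arc is then a lift of $\gamma$ from this sphere. By (\ref{eq:tree}), each crossing of $\gamma$ with $G$ cuts off from $D$ a disk on its upstream side, containing no basepoint. Since $\gamma$ crosses from left to right, the arc of $\Gamma$ bounding this disk is directed from the point where $\gamma$ enters $D$ to the point where it leaves. Choose an outermost such disk, and push $\gamma$ across it so that $\gamma$ runs along this arc of $\Gamma$, and then slightly beyond. Since $\eta>0$ on $\Gamma$, the arc $\gamma$ stays liftable. After repeating this, $\gamma$ crosses $\Gamma$ once.

By flexibility and (F1), we can deform the ball to the model, keeping the arc of $K$ a lift in the collar. We can then deform $\gamma$ to a meridian of the sphere. Its lift lies in a half-plane $\varphi=\mathrm{const}$, so $h$ increases along it. Shrinking $r$ to zero is a transverse isotopy to the axis. This proves (C2).
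\end{proof}

\subsection{Independence of the Track}

\begin{proposition}\label{prop:indep}
All tracks for $\x$ with the same legs carry the same contact structure.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
We show that two moves preserve the carried structure, and then that these moves connect any two tracks.

\emph{Retracting a twig.} We first check that, up to homotopy, a carried structure satisfies the hypotheses of Proposition \ref{prop:test}. The handlebodies are tight by (F3), and (1) holds by (F2). For (2), join the basepoints of each boundary sphere by an arc which meets $D$ only in a short segment at $w$. Push this arc off the half-disks. Wherever it crosses the center of a face, reroute it around the boundary of that face, following the orientation of the attaching curve. The track enters the ball through such a face, so the resulting arc crosses no leg, and it has the form required in (2). Its lift makes the ball standard, by the preceding proof. By uniqueness, we may take $K$ to consist of these lifts.

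Retracting a twig across an attaching curve, or across one of these arcs, is the same as pushing that curve across the disk at the tip of the twig. As in the preceding proof, this is a deformation through liftable curves. So (1) and (2) persist, and the smaller graph carries the same structure.

\emph{Rerouting.} Suppose the tip of a twig lies next to an edge, in a small disk missing the curves, legs and basepoints. Cut the edge there, and join its upstream part to the twig. Its downstream part becomes a new twig. We allow this move when it creates no directed cycle missing $\ws$.

The two dividing sets differ by a bypass, along an arc which crosses the edge and ends at the tip of the twig. The inverse move has the same form. Name the two graphs $G_0$ and $G_1$ so that the bypass from $G_0$ to $G_1$ is attached from above. Build a contact structure on $Y$ from the carried structure on $H_\alpha$ for $G_0$, the bypass layer, and the carried structure on $H_\beta$ for $G_1$.

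Add the layer to either handlebody. It misses the disks, so (C1) is unaffected. By (\ref{eq:tree}), its attaching arc cuts off from $D$ an upstream disk without basepoints, and the new dividing set on the sphere is again connected. So the bypass is trivial within a disk missing the basepoints. By (F4), the ball remains standard. Hence this contact structure is carried by both $G_0$ and $G_1$.

\emph{Connecting two tracks.} Let $G$ and $G'$ agree along the legs and slightly beyond, and be transverse elsewhere. The rest of $G'$ is a forest flowing into $\ws$. Grow this forest as twigs of $G$, starting at $\ws$ and moving upstream. Whenever a tip reaches an edge of $G$, reroute that edge into the twig, retract the leftover end slightly, and continue. Do the same on reaching the end of a leg. No forbidden cycle is created, since every rerouted edge flows along $G'$ to $\ws$. The final graph is $G'$ with some twigs, which we retract.
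\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a track, and let $\xi$ be the contact structure it carries. By Propositions \ref{prop:exist} and \ref{prop:indep}, $\xi$ exists and depends only on $\x$ and its legs. Propositions \ref{prop:tunnel} and \ref{prop:slides} provide the Heegaard moves and compute their chain maps on $\x$. By Proposition \ref{prop:supports}, a final isotopy turns the resulting diagram into a BRAID diagram of $K\subset(Y,\xi)$.
\end{proof}

\section{LOSS = BRAID = GRID}\label{sec:equal}

In this section, we apply Proposition \ref{prop:test} to grid diagrams and to LOSS diagrams.

\subsection{Grid Diagrams}
Let $\Lambda\subset\R^2$ be a lattice containing a horizontal and a vertical vector, and put $T^2=\R^2/\Lambda$. Form $Y$ from $T^2\times[0,\pi/2]$ by collapsing the vertical circles at $s=0$ and the horizontal circles at $s=\pi/2$. Let
\[
\xi=\ker(\cos^2\!s\,du-\sin^2\!s\,dv).
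\]
This is $(S^3,\xi_{std})$ when a horizontal and a vertical vector generate $\Lambda$. The other lattices give the universally tight lens spaces.

A grid diagram on $T^2\times\{\pi/4\}$ consists of $n$ vertical circles $\alphas$, $n$ horizontal circles $\betas$, and basepoints at the centers of distinct squares. Each row and each column contains one point of $\ws$ and one of $\zs$. Draw a segment heading east from $\ws$ to $\zs$ in each row, and a segment heading south from $\zs$ to $\ws$ in each column. Push the former into $H_\beta$ and the latter into $H_\alpha$, and round the corners. The resulting link $K$ is positively transverse to $\xi$.

This link is the transverse braid of the grid, which is the positive pushoff of the Legendrian link of the grid; see \cite{KN,NT} for $S^3$ and \cite[Section 2.2]{TN} for lens spaces. The class $\theta(K)$ is represented by the generator $\x^+$ at the northeast corners of the squares containing $\ws$. To recover the pictures in \cite{OST,BVV}, rotate ours by $\pi$ about the northeast diagonal and regard $\ws$ as the set of $X$ markings.

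\begin{proposition}\label{prop:grid}
The generator $\x^+$ is anchored, and it determines the contact structure $\xi$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
From each point of $\ws$, go to the northeast corner of its square. Then go up the next column, moving slowly to the right, to the point of $\ws$ in that column. These paths form a track $G$. After smoothing, $G$ is a closed curve of positive slope which meets every vertical circle once.

The vertical translates of $G$ foliate $T^2$. Perturb this foliation to one of positive slope with exactly two closed leaves, both nondegenerate, of which $G$ is the repelling one. Define $s\colon T^2\to(0,\pi/2)$ by requiring $\cot^2s$ to be the slope. The graph of $s$ has this characteristic foliation. So it is convex, and its positive region may be taken to be a thin neighborhood of $G$ \cite{Gi1}.

Move the Heegaard torus to this graph, carrying $K$ along. The link stays transverse, because a curve whose projection heads between east and south is positively transverse at every height. If $K$ is kept close to the torus, its arcs are lifts of small perturbations of the row and column segments. These miss the legs, apart from their endpoints, and cross $G$ from left to right.

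Each attaching curve is positively transverse. It bounds a meridian disk whose characteristic foliation has one singularity, which is elliptic and positive. So its self-linking number is $-1$. Since $\xi$ is tight, Proposition \ref{prop:test} applies.
\end{proof}

\subsection{LOSS Diagrams}
Now let $(Y,\xi)$ be arbitrary. Let $L$ be a Legendrian knot on the page $S_{1/2}$ of a supporting open book. Choose arcs $a_i$ cutting the page into one disk, such that $L$ meets only $a_1$, and meets it once. Define $\alphas$, $\betas$ and $\x$ as in Subsection \ref{sub:invariants}. In the \emph{LOSS diagram}, $w$ lies outside the thin strips between the $a_i$ and the $b_i$, and $z$ lies in a strip between $a_1$ and $b_1$. The strip is chosen so that $L$ can run from $w$ to $z$ without crossing $\betas$. If we draw $L$ through $x_1$ heading northeast, this is the southeast strip, on the right of $L$. The class of $\x$ is $\Tm(K)$, where $K$ is the positive pushoff of $L$. We regard the diagram as one for $K$ by means of the isotopy from $L$ to $K$.

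\begin{proposition}\label{prop:loss}
The LOSS generator is anchored, and it determines the contact structure $\xi$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
Slide $z$ along its strip until it is just across the binding. Let $G$ be the wedge of circles dual to the $a_i$, with $e_1$ parallel to $L$. It is a track, and we may take $R=S_{1/2}$. By (F5), $\Sigma$ is convex and the handlebodies are tight.

Let $\gamma$ be a parallel copy of $L$ on its right, passing through $w$, with a finger running along the strip to $z$. Each of the two arcs of $\gamma$ between $w$ and $z$ crosses $\Gamma$ once. Their lifts form a transverse knot $K'$, for which the hypotheses of Proposition \ref{prop:test} hold. It remains to identify $K'$ with $K$.

The arc of $\Gamma$ crossed by the finger is oriented parallel to $L$. So we can retract the finger through liftable curves, and then move $\gamma$ towards $L$, keeping it on the right of $L$. When $\gamma$ lies in the interior of $R$, condition (\ref{eq:lift}) has a periodic solution exactly when $\int_\gamma\eta/f>0$. This holds by Stokes' theorem, since $\eta$ vanishes on $L$ and $d(\eta/f)>0$ on the annulus between $L$ and $\gamma$. The lifts therefore give a transverse isotopy from $K'$ to a positively transverse curve $C^\infty$-close to $L$, which is $K$. This isotopy projects to embedded curves in an annulus around $L$, so it induces the usual identification of $K'$ with $L$.
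\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
A grid diagram or LOSS diagram of $K$ is one of the diagrams above, moved by any contact isotopy which takes its transverse link to $K$. By Propositions \ref{prop:grid} and \ref{prop:loss}, its generator is anchored and determines $\xi$. By Theorem \ref{thm:main}, the transition map sends the class of this generator to that of the generator of a BRAID diagram of $K$. By Theorem \ref{thm:JMZ} and the discussion following it, the canonical isomorphisms identify all of these BRAID classes.
\end{proof}

\section{Branched Covers and the Contact Class}\label{sec:covers}

Corollary \ref{cor:covers} is a special case of the following statement.

\begin{proposition}\label{prop:covers}
Let $\x$ be an anchored generator for $K\subset Y$ which determines $\xi$. Let $(\widetilde Y,\widetilde\xi)$ be a finite connected contact cover branched along a sublink of $K$. Then the preimage of $\x$ is an anchored generator of the lifted diagram for $\widetilde K$, and it determines $\widetilde\xi$.
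\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:covers}]
Each attaching disk misses $K$, so its preimage consists of disjoint copies of it. Each component of the preimage of a ball is a cyclic cover branched along its arc, so it is a ball with one unknotted arc. Hence the preimage of $\HD$ is a diagram for $\widetilde K$. The preimage of $x_i$ has one point on each lift of $\alpha_i$ and one on each lift of $\beta_i$, so the preimage of $\x$ is a generator. The preimage of a track is a track for it.

By flexibility, we may take $\xi$ to be rotationally symmetric about $K$ near the basepoints. The convex collar of $\Sigma$ then lifts, with positive region the preimage of $R$. The disks lift with their dividing sets, which gives (C1). The $m$-fold cover of the model ball has contact form $dh+mr^2d\varphi$, so it is standard. Since homotopies of structures transverse to $K$ lift to the cover, this gives (C2).
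\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:covers}]
Combine Propositions \ref{prop:grid} and \ref{prop:covers} with Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Every region of a lifted grid which contains no basepoint is a square. By \cite{SW}, the complex with all $U_z=0$ therefore counts empty rectangles. The hat version of knot Floer homology injects into the homology of this complex. So, as in $S^3$, a count of rectangles decides whether $\widehat t(\widetilde K)$ vanishes.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:contact}]
Add a basepoint $z$ next to $w$, and apply Theorem \ref{thm:main} to the resulting diagram of an unknot. Setting $U_z=1$ forgets $z$ and turns our chain maps into those for $\widehat{\mathrm{CF}}(-Y)$. The final diagram and generator are then the ones which Honda, Kazez and Mati\'c \cite{HKM2} showed to represent $c(\xi)$.
\end{proof}

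\end{document}
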